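\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\Lam}{\Lambda}
\newcommand{\z}{\zeta}
\newcommand{\nm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{sett}{Standing Hypotheses}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\title[Synchronization for the nudged subcritical SQG equation]{A short proof of synchronization for the nudged subcritical surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
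This article gives a short proof of the theorem of Jolly, Martinez, and Titi that feedback nudging recovers a solution of the subcritical surface quasi-geostrophic equation from coarse observations. Their proof obtains decay of the error in $H^{-1/2}$ and transfers it to $L^2$ by interpolating against uniform bounds for the nudged solution. We instead add the $L^2$ and $H^{-1/2}$ energy inequalities for the error. The nudged solution cancels from both, so no bound on it is needed, and the squared $L^2$ error decays at the full nudging rate. Only two properties of the observation operator are used. We also prove the accompanying well-posedness theorem, so that no earlier result on the equation is assumed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The use of a forecast model to complete a record of partial observations goes back to Charney, Halem, and Jastrow \cite{chj}. In the version due to Azouani, Olson, and Titi \cite{aot}, a solution of $dv/dt=F(v)$ is seen only through an interpolant $J_hv$ of resolution $h$. One solves $dw/dt=F(w)-\mu J_h(w-v)$ from an arbitrary initial value and asks whether $w-v$ tends to zero. As in the theory of determining modes \cite{fp}, dissipation should control the small scales once the large scales are known.

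We consider this question for the surface quasi-geostrophic (SQG) equation \cite{cmt},
\begin{equation}\label{sqg}
\partial_t\theta+\kappa\Lam^\gamma\theta+\Ri^\perp\theta\cdot\nabla\theta=f,\qquad\theta(0)=\theta_0,
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$, in the subcritical range $1<\gamma\le2$. Here $\kappa>0$, $\Lam=(-\Delta)^{1/2}$, $\Ri=(R_1,R_2)=\nabla\Lam^{-1}$, and $\Ri^\perp=(-R_2,R_1)$. The nudged equation is
\begin{equation}\label{nudge}
\partial_t\eta+\kappa\Lam^\gamma\eta+\Ri^\perp\eta\cdot\nabla\eta=f-\mu J_h(\eta-\theta),\qquad\eta(0)=\eta_0.
\end{equation}
The scalar $\theta$ is the Neumann datum of the harmonic function $\Psi_\theta:=-e^{-z\Lam}\Lam^{-1}\theta$ on $\T^2\times\{z>0\}$, which is the streamfunction of a three-dimensional flow. Recovering $\theta$ thus recovers that flow.

Jolly, Martinez, and Titi \cite{jmt} proved that \eqref{nudge} is globally well posed in $H^\sigma$ for $\sigma>2-\gamma$. They also proved that, for suitable $\mu$ and $h$, the error $\z=\eta-\theta$ satisfies $\nm{\z(t)}{L^2}^2=O(e^{-c_\sigma\mu t})$ with $c_\sigma=\sigma/(\sigma+1/2)$. Their argument adapts Resnick's uniqueness estimate \cite{resnick} (see also \cite{cw}) to get decay in $H^{-1/2}$, and then interpolates between $H^{-1/2}$ and $H^\sigma$. It therefore rests on a chain of time-uniform bounds for $\eta$, in $L^2$, in $L^p$, and in $H^\sigma$, and these take up most of the proof. The same route is followed for time-averaged observations in \cite{jmot}. Determining modes and a determining form for \eqref{sqg} are obtained in \cite{cd} and \cite{jmst}, by Littlewood--Paley and De Giorgi methods. An abstract theory of nudging has recently been developed in \cite{dhpz,bdhpz}, and \cite{bdhpz} applies it to \eqref{sqg} with the full Laplacian.

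The point of this article is that synchronization requires no bound on $\eta$. With $B(\phi,\psi):=\Ri^\perp\phi\cdot\nabla\psi$, the difference of the nonlinear terms can be written in two ways:
\begin{equation}\label{split}
B(\eta,\eta)-B(\theta,\theta)=B(\eta,\z)+B(\z,\theta)=B(\z,\eta)+B(\theta,\z).
\end{equation}
Test the first form with $\z$ and the second with $\Lam^{-1}\z$. Each time the term containing $\eta$ vanishes, and one finds
\[
\frac{d}{dt}\nm{\z}{L^2}^2\le L\nm{\z}{L^2}^2,\qquad
\frac{d}{dt}\nm{\z}{H^{-1/2}}^2\le-\mu\nm{\z}{H^{-1/2}}^2-\kappa\nm{\z}{L^2}^2,
\]
with $L$ independent of $\eta$. The last term pays for the growth allowed by the first inequality, however large $L$ may be. Hence a weighted sum of the two squared norms decays like $e^{-\mu t}$. This proves the theorem with $1$ in place of $c_\sigma$, and with a bound proportional to the squared initial error. The first inequality also gives uniqueness.

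The two energy estimates are of known kinds. The second is that of \cite{resnick,jmt}, which we reprove with its dissipative term kept. The first is the usual weak--strong stability estimate. Playing one against the other is the idea behind the uniform Gronwall lemma \cite{fp}. Our contribution is to use this in place of the interpolation step of \cite{jmt} and the bounds on which it depends.

To recover the results of \cite{jmt} in full, we also prove that $\eta$ exists and stays bounded in $H^\sigma$. This part keeps the classical order of estimates \cite{resnick,cw,ju,jmt}. It is short because, after the $L^2$ bound, the feedback can be treated as a smooth force (compare \cite{jmot}). No cases then arise from the size of $\sigma$ or the type of interpolant.

\section{Preliminaries}

\subsection{Function spaces}\label{sect:spaces}
We write $\ip{\cdot}{\cdot}$ for the $L^2(\T^2)$ pairing. For $s\in\R$, the operator $\Lam^s$ multiplies the Fourier mode $k\neq0$ by $|k|^s$ and annihilates constants. Set $\nm{\phi}{H^s}:=\nm{\Lam^s\phi}{L^2}$, and let $V_s$ be the space of real mean-zero distributions for which this is finite. These norms increase with $s$, and $\nm{\phi}{H^a}\le\nm{\phi}{L^2}^{1-a/s}\nm{\phi}{H^s}^{a/s}$ for $0<a<s$. Let $P_M$ be the projection onto the modes with $\max(|k_1|,|k_2|)\le M$.

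We use the following textbook facts.
\begin{enumerate}[(F1)]
\item $V_{1-2/r}\hookrightarrow L^r$ for $2\le r<\infty$, and $V_s\hookrightarrow C^m$ for $s>m+1$.
\item For $1<r<\infty$, the operators $R_j$ and $P_M$ are bounded on $L^r$, uniformly in $M$ \cite{graf}.
\item If $\phi\in L^2(0,T;V_{s+a})$ and $\partial_t\phi\in L^2(0,T;V_{s-a})$ with $a>0$, then $\phi\in C([0,T];V_s)$, and $\nm{\phi}{H^s}^2$ is absolutely continuous with derivative $2\ip{\partial_t\phi}{\Lam^{2s}\phi}$ \cite[Ch.~III, Lemma 1.2]{temam}.
\item If $s>0$, a sequence bounded in $L^\infty(0,T;V_s)$ whose time derivatives are bounded in $L^2(0,T;V_{-1})$ is precompact in $C([0,T];V_0)$ \cite[Corollary 4]{simon}.
\end{enumerate}

For $\phi,\psi,\chi\in V_1$, integration by parts gives $\ip{B(\phi,\psi)}{\chi}=-\ip{B(\phi,\chi)}{\psi}$. Since $B(\phi,\Lam^{-1}\phi)=\Ri^\perp\phi\cdot\Ri\phi=0$, it follows that
\begin{equation}\label{cancel}
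\ip{B(\phi,\psi)}{\psi}=0,\qquad\ip{B(\phi,\psi)}{\Lam^{-1}\phi}=0.
\end{equation}

\subsection{Interpolant Observables}
We assume that $J_h:V_0\to V_0$ is linear and that
\begin{align}
\nm{\phi-J_h\phi}{H^{-1/2}}&\le c_Jh^{1/2}\nm{\phi}{L^2},\label{J1}\\
\nm{J_h\phi}{H^\beta}&\le C(\beta)h^{-\beta}\nm{\phi}{L^2},\qquad\beta\ge0.\label{J2}
\end{align}
Both inequalities are among the defining properties of the Type I and Type II interpolants of \cite{jmt}. That $J_h$ preserves the mean-zero condition is implicit there, since $\eta$ takes values in $V_\sigma$. It can always be arranged by subtracting the mean of $J_h\phi$, which preserves \eqref{J1} and \eqref{J2}.

For $\mu\ge0$, define
\[
D_s(\phi):=\mu\nm{\phi}{H^s}^2+\kappa\nm{\phi}{H^{s+\gamma/2}}^2,\qquad N:=(\mu/\kappa)^{1/\gamma}.
\]
Thus $N$ is the wave number at which damping and dissipation are equal. For $\mu>0$, the inequality $x^{2a}\le1+x^\gamma$ at $x=|k|/N$ gives
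\begin{equation}\label{scale}
\mu\nm{\phi}{H^{s+a}}^2\le N^{2a}D_s(\phi),\qquad0\le a\le\gamma/2.
\end{equation}

\begin{lem}\label{lem:feedback}
Let $c_0:=(4c_J)^{-2\gamma}$ and suppose that $\mu h^\gamma\le c_0\kappa$. Then for $\phi\in V_1$ and $s\in\{0,-1/2\}$,
\[
\mu|\ip{\phi-J_h\phi}{\Lam^{2s}\phi}|\le\tfrac14D_s(\phi).
\]
\end{lem}

\begin{proof}
For both values of $s$, \eqref{J1} bounds the left side by $c_J\mu h^{1/2}\nm{\phi}{H^s}\nm{\phi}{H^{s+1/2}}$. By \eqref{scale}, this is at most $c_J(hN)^{1/2}D_s(\phi)$, and $c_J(hN)^{1/2}\le1/4$.
\end{proof}

\subsection{Inequalities for fractional derivatives}
The next two inequalities are known, and we include short proofs. The first is a consequence of the Kato--Ponce product rule \cite{kp}.

\begin{lem}\label{lem:prod}
Let $s>0$ and $2<r<\infty$. For $\phi,\psi\in V_{s+2/r}\cap L^r$,
\[
\nm{\phi\psi}{H^s}\le C\big(\nm{\psi}{L^r}\nm{\phi}{H^{s+2/r}}+\nm{\phi}{L^r}\nm{\psi}{H^{s+2/r}}\big).
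\]
\end{lem}

\begin{proof}
Let $Q_M=I-P_M$. We have $\phi\psi=P_M\phi\,P_M\psi+\psi\,Q_M\phi+P_M\phi\,Q_M\psi$, and $Q_{2M}$ annihilates the first term. By H\"older's inequality, (F1), and (F2),
\[
\nm{Q_{2M}(\phi\psi)}{L^2}\le C\big(\nm{\psi}{L^r}\nm{Q_M\phi}{H^{2/r}}+\nm{\phi}{L^r}\nm{Q_M\psi}{H^{2/r}}\big).
\]
Square this and integrate against $M^{2s-1}\,dM$. The claim follows because, by Parseval's identity, $\int_0^\infty\nm{Q_M\chi}{H^a}^2M^{2s-1}\,dM$ is comparable to $\nm{\chi}{H^{s+a}}^2$.
\end{proof}

The second is an $L^q$ Poincar\'e inequality (see \cite{cgv} for even $q$). It is used only for well-posedness.

\begin{lem}\label{lem:poin}
Let $2<q<\infty$ and $1<\gamma\le2$. For $\phi\in V_4$, we have $\ip{\Lam^\gamma\phi}{|\phi|^{q-2}\phi}\ge c\nm{\phi}{L^q}^q$ with $c=c(q,\gamma)>0$.
\end{lem}

\begin{proof}
Write $a^{[r]}=|a|^{r-1}a$, and note that $|a^{[r]}-b^{[r]}|\ge2^{1-r}|a-b|^r$ for $r\ge1$. If $\gamma<2$, Parseval's identity shows that the pairing is a positive multiple of
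\[
\int_{\R^2}\int_{\T^2}\big(\phi(x+y)-\phi(x)\big)\big(\phi(x+y)^{[q-1]}-\phi(x)^{[q-1]}\big)\,dx\,\frac{dy}{|y|^{2+\gamma}}.
\]
The integrand is nonnegative, and we keep only $y\in[-\pi,\pi]^2$. If $\gamma=2$, the pairing is a positive multiple of $\nm{\nabla w}{L^2}^2$ with $w=\phi^{[q/2]}$, and $\nm{\nabla w}{L^2}^2\ge c\iint|w(x)-w(y)|^2\,dx\,dy$. In both cases the pairing is at least $c\iint_{\T^2\times\T^2}|\phi(x)-\phi(y)|^q\,dx\,dy$. Since $\phi$ has mean zero, Jensen's inequality in $y$ finishes the proof.
\end{proof}

\section{Main Results and A Priori Estimates}

\begin{sett}
From now on, $\kappa,h>0$, $\mu\ge0$, and
\begin{enumerate}[(H1)]
\item $1<\gamma\le2$ and $\sigma>2-\gamma$;
\item $p\in[1,\infty]$ satisfies $1-\sigma<2/p<\gamma-1$;
\item $\theta_0,\eta_0\in V_\sigma$, and $f\in V_{\sigma-\gamma/2}\cap L^p$ does not depend on time;
\item $J_h$ satisfies \eqref{J1} and \eqref{J2}.
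\end{enumerate}
\end{sett}

The constants $c,C>0$ depend only on $\gamma,\sigma,p$ and the constants in (H4). Let $q=p$ if $p<\infty$, and $q=4/(\gamma-1)$ if $p=\infty$. Then
\[
2<q<\infty,\qquad1-2/q<\sigma,\qquad\delta:=\gamma-1-2/q\in(0,1),\qquad V_\sigma\hookrightarrow L^p\hookrightarrow L^q.
\]
Since $B(\phi,\phi)=\nabla\cdot(\phi\Ri^\perp\phi)$, Lemma \ref{lem:prod} with $s=\sigma+1-\gamma/2$ and $r=q$ gives
\begin{equation}\label{Best}
\nm{B(\phi,\phi)}{H^{\sigma-\gamma/2}}\le C\nm{\phi}{L^q}\nm{\phi}{H^{\sigma+\gamma/2-\delta}}.
\end{equation}

As in \cite{jmt}, a \emph{strong solution} on $[0,T]$ is a distributional solution in
\[
X_T:=L^\infty(0,T;V_\sigma)\cap L^2(0,T;V_{\sigma+\gamma/2}).
\]
By \eqref{Best}, its time derivative lies in $L^2(0,T;V_{\sigma-\gamma/2})$, so (F3) applies for every $s\le\sigma$. Since $\sigma+\gamma/2>1$, \eqref{cancel} applies at almost every time. This justifies the energy identities below.

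\begin{thm}\label{thm:wp}
Assume (H1)--(H4). Equation \eqref{sqg} has a unique global strong solution $\theta$, and the quantities
\[
\Theta_{H^\sigma}:=\sup_{t\ge0}\nm{\theta(t)}{H^\sigma},\qquad\Theta_{L^p}:=\sup_{t\ge0}\nm{\theta(t)}{L^p}
\]
are finite. If
\begin{equation}\label{cond:h}
\mu h^\gamma\le c_0\kappa,
\end{equation}
then \eqref{nudge} has a unique global strong solution $\eta$. It belongs to $C([0,\infty);V_\sigma)$, and $\sup_{t\ge0}\nm{\eta(t)}{H^\sigma}$ is bounded in terms of $\kappa,\mu,h,\Theta_{H^\sigma}$ and the norms of $\eta_0$ and $f$ in (H3).
\end{thm}

\begin{thm}\label{thm:sync}
Assume (H1)--(H4). There is $C_0=C_0(\gamma,p)$ such that if $\mu>0$ satisfies \eqref{cond:h} and
\begin{equation}\label{cond:mu}
\frac{\mu}{\kappa}\ge C_0\left(\frac{\Theta_{L^p}}{\kappa}\right)^{\gamma/(\gamma-1-2/p)},
\end{equation}
then for all $t\ge0$,
\[
\nm{\eta(t)-\theta(t)}{L^2}^2\le C\left(1+\frac{\mu}{\kappa}+\Big(\frac{\Theta_{H^\sigma}}{\kappa}\Big)^{\gamma/\delta}\right)e^{-\mu t}\,\nm{\eta_0-\theta_0}{L^2}^2.
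\]
\end{thm}

\begin{coro}\label{coro:stream}
Under the hypotheses of Theorem \ref{thm:sync},
\[
\nm{\nabla_{x,z}(\Psi_\eta-\Psi_\theta)(t)}{L^2(\T^2\times\R_+)}^2\le e^{-\mu t}\nm{\eta_0-\theta_0}{H^{-1/2}}^2,\qquad t\ge0.
\]
\end{coro}

\begin{rmk}
These statements contain Theorems 1 and 2 and Corollary 3 of \cite{jmt}, in the numbering of the arXiv version. Conditions \eqref{cond:h} and \eqref{cond:mu} are the conditions of Theorem 2 there. Theorem 1 there assumes $\mu h^{\min(2\sigma,\gamma)}\lesssim\kappa$, which implies \eqref{cond:h} for mesh sizes $h\le2\pi$. We do not require $\theta_0$ to lie in an absorbing ball.
\end{rmk}

In the next two subsections, $\eta,\theta$ are any elements of $X_T$ whose difference $\z=\eta-\theta$ satisfies
\begin{equation}\label{err}
\partial_t\z+\kappa\Lam^\gamma\z+B(\eta,\eta)-B(\theta,\theta)=-\mu J_h\z,
\end{equation}
and $\Theta_{H^\sigma},\Theta_{L^p}$ are upper bounds for the corresponding norms of $\theta$ on $[0,T]$. Equation \eqref{err} holds for a solution of \eqref{nudge} and the reference solution. It also holds for two solutions of \eqref{nudge}.

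\subsection{$L^2$ estimate for the error}

\begin{prop}\label{prop:l2}
For almost every $t$,
\[
\frac{d}{dt}\nm{\z}{L^2}^2\le L\nm{\z}{L^2}^2,\qquad L:=C\big(\mu+\kappa(\Theta_{H^\sigma}/\kappa)^{\gamma/\delta}\big).
\]
\end{prop}

\begin{proof}
Test \eqref{err} with $\z$ and use the first form in \eqref{split}. By \eqref{cancel},
\[
\frac12\frac{d}{dt}\nm{\z}{L^2}^2+\kappa\nm{\z}{H^{\gamma/2}}^2=-\ip{\z\Ri^\perp\z}{\nabla\theta}-\mu\ip{J_h\z}{\z}.
\]
The last term is at most $C\mu\nm{\z}{L^2}^2$ by \eqref{J2}. Apply Lemma \ref{lem:prod} with $s=2/q$ and $2/r=1/2-1/q$, so that $V_{1/2+1/q}\hookrightarrow L^r$. This gives
\[
|\ip{\z\Ri^\perp\z}{\nabla\theta}|\le\nm{\z\Ri^\perp\z}{H^{2/q}}\nm{\theta}{H^{1-2/q}}\le A\nm{\z}{H^{1/2+1/q}}^2,\qquad A:=C\Theta_{H^\sigma}.
\]
Now $1+2/q=\gamma-\delta$, and comparing $|k|^\delta$ with $A/\kappa$ shows that $A|k|^{\gamma-\delta}\le\kappa|k|^\gamma+\kappa(A/\kappa)^{\gamma/\delta}$. The right side above is therefore at most $\kappa\nm{\z}{H^{\gamma/2}}^2+\kappa(A/\kappa)^{\gamma/\delta}\nm{\z}{L^2}^2$.
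\end{proof}

\subsection{$H^{-1/2}$ estimate for the error}

\begin{prop}\label{prop:weak}
Let $\mu>0$ satisfy \eqref{cond:h} and \eqref{cond:mu}, with $C_0$ large enough. For almost every $t$,
\[
\frac{d}{dt}\nm{\z}{H^{-1/2}}^2\le-\mu\nm{\z}{H^{-1/2}}^2-\kappa\nm{\z}{L^2}^2.
\]
\end{prop}

\begin{proof}
Write $D=D_{-1/2}(\z)$. Test \eqref{err} with $\Lam^{-1}\z$ and use the second form in \eqref{split}. By \eqref{cancel} and an integration by parts,
\[
\frac12\frac{d}{dt}\nm{\z}{H^{-1/2}}^2+D=\ip{\Ri^\perp\theta}{\z\Ri\z}+\mu\ip{\z-J_h\z}{\Lam^{-1}\z}.
\]
The last term is at most $D/4$ by Lemma \ref{lem:feedback}. For $p<\infty$, use H\"older's inequality with $1/p+2/r=1$, then (F2) and $V_{1/p}\hookrightarrow L^r$, to bound the other term by $C\Theta_{L^p}\nm{\z}{H^{1/p}}^2$. Hence \eqref{scale} with $a=1/2+1/p$ gives
\begin{equation}\label{tri}
|\ip{\Ri^\perp\theta}{\z\Ri\z}|\le C\Theta_{L^p}\,\mu^{-1}N^{1+2/p}D.
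\end{equation}
The same bound for $p=\infty$ is proved in Appendix \ref{app:infty}. Since $\mu^{-1}N^{1+2/p}=\kappa^{-1}(\mu/\kappa)^{-(\gamma-1-2/p)/\gamma}$, condition \eqref{cond:mu} makes the right side of \eqref{tri} at most $D/4$. Thus $\frac{d}{dt}\nm{\z}{H^{-1/2}}^2\le-D$. Finally, $\nm{\z}{H^{(\gamma-1)/2}}\ge\nm{\z}{L^2}$ because $\gamma>1$.
\end{proof}

\subsection{Uniform bounds}
This subsection is needed only for Theorem \ref{thm:wp}. If $\mu>0$, assume that $\theta$ is a bounded continuous function of $t\ge0$ with values in $V_0$. If $\mu=0$, then $\theta$ does not appear in \eqref{nudge}. The letter $K$ denotes constants that may also depend on $\kappa,\mu,h$ and on upper bounds for $\nm{f}{L^q}$, $\nm{f}{H^{\sigma-\gamma/2}}$, and $\mu\sup_t\nm{\theta(t)}{L^2}$.

\begin{prop}\label{prop:bounds}
Assume \eqref{cond:h}, and let $\eta\in C([0,T];V_{\sigma+4})\cap C^1([0,T];V_{\sigma+2})$ solve \eqref{nudge}. Then, with $s=\sigma+\gamma/2$,
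\begin{align}
\frac{d}{dt}\nm{\eta}{L^2}^2+\kappa\nm{\eta}{L^2}^2&\le K,\label{ap1}\\
\frac{d}{dt}\nm{\eta}{L^q}^q+c\kappa\nm{\eta}{L^q}^q&\le K(1+\nm{\eta}{L^2})^q,\label{ap2}\\
\frac{d}{dt}\nm{\eta}{H^\sigma}^2+\kappa\nm{\eta}{H^s}^2&\le K(1+\nm{\eta}{L^q})^{2+2s/\delta}.\label{ap3}
\end{align}
Consequently $\sup_{[0,T]}\nm{\eta}{H^\sigma}^2\le M$ and $\int_0^T\nm{\eta}{H^s}^2\,dt\le M(1+T)$, where $M$ depends only on the same quantities as $K$ and on an upper bound for $\nm{\eta_0}{H^\sigma}$.
\end{prop}

\begin{proof}
Let $g=f-\mu J_h(\eta-\theta)$. By \eqref{J2} with $\beta=\sigma$,
\[
\nm{g}{L^q}+\nm{g}{H^{\sigma-\gamma/2}}\le K(1+\nm{\eta}{L^2}).
\]
Test \eqref{nudge} with $\eta$, with $|\eta|^{q-2}\eta$, and with $\Lam^{2\sigma}\eta$. In the first two cases the transport term vanishes, and we use Lemmas \ref{lem:feedback} and \ref{lem:poin}, respectively. In the third we use \eqref{Best} and $\nm{\eta}{H^{s-\delta}}\le C\nm{\eta}{L^q}^{\delta/s}\nm{\eta}{H^s}^{1-\delta/s}$. The results are
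\begin{align*}
\frac12\frac{d}{dt}\nm{\eta}{L^2}^2+\frac34D_0(\eta)&\le\nm{f+\mu J_h\theta}{L^2}\nm{\eta}{L^2},\\
\frac1q\frac{d}{dt}\nm{\eta}{L^q}^q+c\kappa\nm{\eta}{L^q}^q&\le\nm{g}{L^q}\nm{\eta}{L^q}^{q-1},\\
\frac12\frac{d}{dt}\nm{\eta}{H^\sigma}^2+\kappa\nm{\eta}{H^s}^2&\le\nm{g}{H^{\sigma-\gamma/2}}\nm{\eta}{H^s}+C\nm{\eta}{L^q}^{1+\delta/s}\nm{\eta}{H^s}^{2-\delta/s}.
\end{align*}
Young's inequality turns these into \eqref{ap1}--\eqref{ap3}. For the last assertion, apply Gronwall's inequality to each in turn, and then integrate \eqref{ap3}.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem \ref{thm:wp}}
We apply the following argument first with $\mu=0$, which gives the assertions about \eqref{sqg}, and then with the given $\mu$.

\subsubsection*{Existence of strong solutions}
Consider the Galerkin system in $P_nV_0$,
\[
\partial_t\eta^n+\kappa\Lam^\gamma\eta^n+P_nB(\eta^n,\eta^n)=P_n\big(f-\mu J_h(\eta^n-\theta)\big),\qquad\eta^n(0)=P_n\eta_0.
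\]
It can be tested with $\Lam^{2\sigma}\eta^n$, so $\eta^n$ satisfies \eqref{ap3}. Since $V_\sigma\hookrightarrow L^q$, the sequence is bounded in $X_T$ for some $T>0$ that depends on $\eta_0$ only through an upper bound for $\nm{\eta_0}{H^\sigma}$. By \eqref{Best}, the time derivatives are bounded in $L^2(0,T;V_{\sigma-\gamma/2})$. By (F4), a subsequence converges in $C([0,T];V_0)$ to some $\eta\in X_T$. Then $\eta^n\Ri^\perp\eta^n\to\eta\Ri^\perp\eta$ in $C([0,T];L^1)$, so $\eta$ is a strong solution. The construction can be restarted at any time with the same $K$. Hence $\eta$ continues for as long as $\nm{\eta}{H^\sigma}$ stays bounded.

Suppose now that $\eta_0$ and $f$ are trigonometric polynomials. The construction applies with $\sigma+8$ in place of $\sigma$, and gives a solution that is continuous in $V_{\sigma+8}$ and, by the equation, $C^1$ in $V_{\sigma+6}$. Proposition \ref{prop:bounds} bounds it in $V_\sigma$, hence in $L^q$, on its whole interval of existence. By (F3), the derivation of \eqref{ap3} is also valid with $\sigma+8$ in place of $\sigma$. So $\nm{\eta}{H^{\sigma+8}}$ stays bounded, and the solution is global.

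For general data, take the global solutions with data $P_n\eta_0$ and $P_nf$. By (F2), Proposition \ref{prop:bounds} holds for them with $M$ independent of $n$ and $T$. The compactness argument above then gives, on every $[0,T]$, a strong solution of \eqref{nudge} with $\nm{\eta(t)}{H^\sigma}^2\le M$. It is continuous in $V_\sigma$ by (F3).

\subsubsection*{Uniqueness of strong solutions}
The difference of two strong solutions of \eqref{nudge} satisfies \eqref{err}. If it vanishes initially, it vanishes identically, by Proposition \ref{prop:l2} and Gronwall's inequality. In particular, the solutions obtained for different $T$ agree and define a global solution.\qed

\subsection{Proof of Theorem \ref{thm:sync}}
Let $\z=\eta-\theta$, take $L$ from Proposition \ref{prop:l2}, and set
\[
E:=\nm{\z}{L^2}^2+\frac{L+\mu}{\kappa}\nm{\z}{H^{-1/2}}^2.
\]
By Propositions \ref{prop:l2} and \ref{prop:weak},
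\[
\frac{dE}{dt}\le L\nm{\z}{L^2}^2-\frac{L+\mu}{\kappa}\big(\mu\nm{\z}{H^{-1/2}}^2+\kappa\nm{\z}{L^2}^2\big)=-\mu E.
\]
Therefore $\nm{\z(t)}{L^2}^2\le e^{-\mu t}E(0)\le\big(1+(L+\mu)/\kappa\big)e^{-\mu t}\nm{\z(0)}{L^2}^2$.\qed

\subsection{Proof of Corollary \ref{coro:stream}}
We have $\Psi_\eta-\Psi_\theta=\Psi_\z$. Since $\int_0^\infty2e^{-2z|k|}\,dz=|k|^{-1}$, Parseval's identity gives
\begin{equation}\label{stream}
\nm{\nabla_{x,z}\Psi_\z}{L^2(\T^2\times\R_+)}^2=\nm{\z}{H^{-1/2}}^2.
\end{equation}
The claim now follows from Proposition \ref{prop:weak}.\qed

\appendix
\section{}

\subsection{The endpoint $p=\infty$}\label{app:infty}
Hypothesis (H2) allows $p=\infty$ when $\sigma>1$. The Riesz transforms are unbounded on $L^\infty$, so this case of \eqref{tri} needs its own argument; the corresponding estimate in \cite{jmt} has a constant that grows with $p$. We use the divergence structure of $\z\Ri\z$. This structure is known (see \cite{resnick,im}), and we derive it from Rellich's identity for harmonic functions.

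By density in $V_1$, we may take $\z$ to be a trigonometric polynomial. Let $F=\z\Ri\z$ and $a=(\gamma-1)/2$. Parseval's identity gives
\begin{equation}\label{transl}
\nm{\phi(\cdot+y)-\phi}{L^2}\le2|y|^b\nm{\phi}{H^b},\qquad0\le b\le1,
\end{equation}
and hence
\begin{equation}\label{F1}
\nm{F(\cdot+y)-F}{L^1}\le C|y|^a\nm{\z}{L^2}\nm{\z}{H^a}.
\end{equation}
Next let $\Psi=\Psi_\z$, and let $\nabla$ denote the horizontal gradient. Since $\Psi$ is harmonic,
\[
\partial_z(\partial_z\Psi\,\nabla\Psi)=\nabla\cdot\big(\tfrac12|\nabla_{x,z}\Psi|^2I-\nabla\Psi\otimes\nabla\Psi\big).
\]
At $z=0$ we have $\partial_z\Psi\,\nabla\Psi=-F$. Integrating in $z$ and using \eqref{stream}, we obtain a matrix field $S$ with
\begin{equation}\label{F2}
F=\nabla\cdot S,\qquad\nm{S}{L^1}\le C\nm{\z}{H^{-1/2}}^2.
\end{equation}

Comparing symbols shows that $R_j=\frac{2}{\sqrt\pi}\int_0^\infty\partial_je^{\tau^2\Delta}\,d\tau$. Here $e^{\tau^2\Delta}$ is convolution over $\R^2$ with a Gaussian $G_\tau$ of width $\tau$, for which
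\[
\int\nabla G_\tau\,dy=0,\qquad\int|y|^a|\nabla G_\tau|\,dy=C\tau^{a-1},\qquad\int|\nabla^2G_\tau|\,dy=C\tau^{-2}.
\]
Use \eqref{F1} for $\tau<1/N$ and \eqref{F2} for $\tau>1/N$, and then apply \eqref{scale}. This gives
\[
\nm{\Ri^\perp\cdot F}{L^1}\le C\big(N^{-a}\nm{\z}{L^2}\nm{\z}{H^a}+N\nm{\z}{H^{-1/2}}^2\big)\le C\mu^{-1}ND_{-1/2}(\z).
\]
Since $|\ip{\Ri^\perp\theta}{F}|\le\nm{\theta}{L^\infty}\nm{\Ri^\perp\cdot F}{L^1}$, this proves \eqref{tri} for $p=\infty$.\qed

\subsection{Modal projections and local averages}
The theorems take (H4) as a hypothesis. We check it here for the examples of \cite{jmt}. For sharp or smooth Fourier cutoffs at wave numbers of order $1/h$, both \eqref{J1} and \eqref{J2} follow from Parseval's identity.

For local averages, let $\{\psi_\alpha\}$ be a smooth nonnegative partition of unity subordinate to the slightly enlarged squares of a grid of mesh $h$, with $\int\psi_\alpha=h^2$ and $|\nabla^m\psi_\alpha|\le C(m)h^{-m}$. Then $J_h$ is the integral operator with kernel
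\[
\mathcal K(x,y)=h^{-2}\sum_\alpha\psi_\alpha(x)\psi_\alpha(y).
\]
This kernel is symmetric and has integral one in each variable, so $J_h$ preserves means. It vanishes when $\operatorname{dist}(x,y)>Ch$, and $|\nabla_x^m\mathcal K|\le C(m)h^{-2-m}$. Young's convolution inequality gives \eqref{J2} for integer $\beta$, and interpolation gives the remaining $\beta$. By \eqref{transl},
\[
\nm{\phi-J_h\phi}{L^2}\le C\sup_{|y|\le Ch}\nm{\phi(\cdot+y)-\phi}{L^2}\le Ch^{1/2}\nm{\phi}{H^{1/2}}.
\]
Since $J_h$ is symmetric, \eqref{J1} follows by duality.

\end{document}
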